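# Homogenization of a peridynamic system as a regular perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scott and Mengesha proved that the resolvents of a coupled nonlocal system with oscillating coefficients converge strongly to the resolvent of a system of linear elasticity. We give a short, self-contained proof. At a fixed Bloch frequency, multiplying the mean-zero part of the unknown by $\varepsilon$ produces bounded operators that converge in norm to an invertible operator. Homogenization then follows from the continuity of inversion. The proof covers every positive resolvent parameter, needs no cone condition on the kernel, and uses only continuity in the slow variable. We also determine exactly when the limit tensor is smooth.

## 1. The theorem

Let $Y=\mathbb R^d/\mathbb Z^d$, and identify functions on $Y$ with periodic functions. Write $n=n(z)=z/|z|$. We assume:

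* **(H1)** The kernel $\rho\ge0$ is even, and $0<\int_{\mathbb R^d}(1+|z|^2)\rho(z)\,dz<\infty$.
* **(H2)** The function $\mu(y,y')=\mu(y',y)$ is measurable on $Y\times Y$. The function $\lambda(x,y)$ is continuous in $x\in\mathbb R^d$ and measurable in $y\in Y$. Both take values in $[\alpha_1,\alpha_2]\subset(0,\infty)$.

For vector fields $u$ on $\mathbb R^d$ and $\varepsilon>0$, set

$$
L^\varepsilon u(x)=\frac{\lambda(x,x/\varepsilon)}{\varepsilon^{2}}\int_{\mathbb R^d}\rho(z)\,\mu\Big(\frac x\varepsilon,\frac x\varepsilon+z\Big)\,\big[n\cdot\big(u(x+\varepsilon z)-u(x)\big)\big]\,n\,dz. \tag{1}
$$

For a function $g(x,y)$ on $\mathbb R^d\times Y$, write

$$
g_\varepsilon(x)=g(x,x/\varepsilon),\qquad g_0(x)=\int_Y g(x,y)\,dy .
$$

Put $\nu=1/\lambda$. As in [1], a real tensor field $\mathfrak C(x)$ is called *elastic* if $\mathfrak C_{ijkl}=\mathfrak C_{klij}=\mathfrak C_{jikl}=\mathfrak C_{ijlk}$ and there are $\gamma_1,\gamma_2>0$ such that

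$$
\langle\mathfrak C(x)M,M\rangle\ge\gamma_1|M|^2,\qquad \langle\mathfrak C(x)M,N\rangle\le\gamma_2|M||N|
$$

for all $x$ and all real symmetric matrices $M,N$.

**Theorem.** *Assume (H1) and (H2). There is a constant tensor $C$, depending only on $\rho$ and $\mu$, such that the following holds for*

$$
\mathfrak C(x)=\frac{C}{\nu_0(x)},\qquad (L^0u)_i=\sum_{j,k,l}\mathfrak C_{ijkl}(x)\,\partial_j\partial_k u_l .
$$

**(a)** *The tensor $\mathfrak C$ is elastic. For every $m>0$, the maps $m-L^\varepsilon:L^2\to L^2$ and $m-L^0:H^2\to L^2$ are isomorphisms.*

**(b)** *For every $m>0$ and every vector field $f\in L^2(\mathbb R^d)$,*

$$
\|(m-L^\varepsilon)^{-1}f-(m-L^0)^{-1}f\|_{L^2}\to0\qquad\text{as }\varepsilon\to0 .
$$

**(c)** *The tensor $\mathfrak C$ is $C^\infty$ if and only if $\nu_0$ is. This is the case when $\lambda$ is smooth in $x$ in the following sense:*

* **(S)** *$\lambda(\cdot,y)\in C^\infty$ for every $y$, and each $\partial_x^\beta\lambda$ is bounded on $\Omega\times Y$ for every compact $\Omega$.*

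## 2. Earlier work and what is new

**The known result.** Scott and Mengesha [1, Theorem 1.1] obtained these conclusions for sufficiently large $m$. They assume in addition that $\mu(y,y')=\frac12(\tilde\mu(y)+\tilde\mu(y'))$, that the support of $\rho$ contains a truncated cone with vertex $0$, and that $\lambda$ is smooth in $x$. Their operator becomes (1) when its integration variable is written as $x+\varepsilon z$. I know of no other proof for this system.

One clause of their statement needs care. They assume that $\lambda(\cdot,y)\in C^\infty$ for each $y$, and infer that $\mathfrak C\in C^\infty$. This inference requires some uniformity in $y$, such as (S). Without any, the smoothness clause is false, as Section 4 shows. Part (c) is its exact form. All their other conclusions are proved here under (H1) and (H2) alone.

**Related proofs.** The argument of [1] adapts the corrector method that Piatnitski and Zhizhina [2] developed for scalar equations. For scalar equations with $\lambda=1$ and a finite third moment, Piatnitski, Sloushch, Suslina and Zhizhina [3] prove the stronger conclusion of an $O(\varepsilon)$ operator-norm estimate. They use the Bloch transform and asymptotics of spectral projections. There are also $\Gamma$-convergence [4] and two-scale compactness [5] methods for nonlocal energies that control the full difference $u(x')-u(x)$. The energy of (1) involves only its component along $x'-x$.

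**What is new.** The contribution is the proof, which replaces each main part of [1] by an elementary argument.

| Task | In [1] | Here |
|---|---|---|
| Cell problem | Compactness of an integral operator, the Fredholm alternative, and rigidity along chains of cones | One Fourier-series inequality (Lemma 1) |
| Symmetry and ellipticity of $C$ | A second cell problem and an identity between two formulas for $C$ | $C$ is a Gram matrix, positive by Lemma 1 |
| Passage to the limit | Two correctors, Taylor expansions and three remainder estimates | Continuity of inversion and dominated convergence (Lemmas 2 and 3) |
| Limit equation | Solvability and regularity theory for nondivergence systems | A Fourier multiplier plus a positive bounded function |

The proof uses no spectral projections, compactness theorems or recovery sequences. It relies only on elementary Fourier analysis and Hilbert space theory. The weaker hypotheses and the full range $m>0$ require no extra work.

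**Credit for the ingredients.** Bloch decomposition is a classical tool in homogenization; see Birman and Suslina [6], who also use factorized operators. For differential equations, Morgan and Babuška [7] superpose responses to plane waves and use their regularity at $\varepsilon=0$. Splitting a fibre into a degenerate subspace and its complement is central in [8, 9]. Our substitution $a+\varepsilon w$ has the form of the usual two-scale test function [10]. Comparison with $\mu\equiv1$, followed by Fourier series, is used for scalar kernels in [3]. No result of these papers is assumed below.

## 3. Proof

We allow complex-valued fields; real data give real solutions. Inner products are linear in the first argument, and $a\cdot b=\sum a_ib_i$.

Let $H=L^2(Y;\mathbb C^d)=\mathbb C^d\oplus W$, where $W$ consists of the fields of mean zero. Let $P$ be the orthogonal projection onto the constants $\mathbb C^d$. Let $K$ be the scalar space $L^2(Y\times\mathbb R^d,\sigma)$, where

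$$
d\sigma=\tfrac12\,\rho(z)\,\mu(y,y+z)\,dy\,dz .
$$

For $w\in H$ and a complex $d\times d$ matrix $M$, define

$$
Ew(y,z)=n\cdot\big(w(y+z)-w(y)\big),\qquad \tau_M(y,z)=n\cdot Mz .
$$

By (H1) and (H2), $E:H\to K$ is bounded and $\tau_M\in K$. Note that $\tau_M$ depends only on $M^s=\frac12(M+M^{\mathsf T})$.

### Step 1. The effective tensor

**Lemma 1.** *There is $\kappa>0$ such that, for all $M$ and all $w\in W$,*

$$
\|\tau_M+Ew\|_K^2\ge\kappa\big(|M^s|^2+\|w\|_H^2\big).
$$

*Proof.* Write $w=\sum_{p\in\mathbb Z^d\setminus\{0\}}w_pe^{2\pi\mathrm i p\cdot y}$. The bound $\mu\ge\alpha_1$ and Parseval's identity in $y$ give

$$
\frac2{\alpha_1}\|\tau_M+Ew\|_K^2\ge\int\rho\,|n\cdot M^sz|^2dz+\sum_{p\ne0}q_p(w_p),
$$

where

$$
q_p(b)=\int\rho(z)\,\big(2-2\cos(2\pi p\cdot z)\big)\,|n\cdot b|^2dz,\qquad b\in\mathbb C^d .
$$

The kernel $\rho$ is positive on a set of positive measure. The zero set of a nonzero polynomial is null, and so is $\{z:p\cdot z\in\mathbb Z\}$. Hence the first integral is a positive definite form in $M^s$, and each $q_p$ is positive definite on $\mathbb C^d$.

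By the Riemann–Lebesgue lemma, the matrix of $q_p$ converges as $|p|\to\infty$ to that of the positive definite form $2\int\rho\,|n\cdot b|^2dz$. So the forms $q_p$ have a common positive lower bound. ∎

Taking $M=0$ shows that $EW$ is closed in $K$. Let $\Pi$ be the orthogonal projection onto $(EW)^\perp$, and define

$$
C_{ijkl}=\langle\Pi\tau_{kl},\Pi\tau_{ij}\rangle_K,\qquad \tau_{ij}=z_iz_j/|z| . \tag{2}
$$

The space $EW$ is invariant under complex conjugation, so $\Pi$ preserves real functions and $C$ is real. The required symmetries are immediate from (2). By Lemma 1,

$$
\langle CM,M\rangle=\|\Pi\tau_M\|_K^2=\min_{w\in W}\|\tau_M+Ew\|_K^2\ge\kappa|M^s|^2 .
$$

Since $\alpha_1\le1/\nu_0\le\alpha_2$, the tensor $\mathfrak C=C/\nu_0$ is elastic.

For every $\varepsilon\ge0$, put

$$
A_\varepsilon=-\nu_\varepsilon L^\varepsilon .
$$

These operators do not involve $\lambda$. The operator $A_0$ has constant coefficients, and its symbol $\Gamma(\xi)_{il}=\sum_{j,k}C_{ijkl}\xi_j\xi_k$ satisfies

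$$
\langle\Gamma(\xi)a,a'\rangle=\langle\Pi\tau_{a\otimes\xi},\Pi\tau_{a'\otimes\xi}\rangle_K,\qquad a,a'\in\mathbb C^d. \tag{3}
$$

Since $|(a\otimes\xi)^s|^2=\frac12(|a|^2|\xi|^2+|a\cdot\xi|^2)$, we have $\Gamma(\xi)\ge\frac\kappa2|\xi|^2$. By Plancherel's theorem, $A_0$ is nonnegative and self-adjoint on $L^2$ with domain $H^2$.

### Step 2. Reduction to one frequency

For $\varepsilon>0$ and $\xi\in\mathbb R^d$, define $D=D_{\varepsilon,\xi}:H\to K$ and $A_{\varepsilon,\xi}:H\to H$ by

$$
DU(y,z)=\frac1\varepsilon\,n\cdot\big(e^{\mathrm i\varepsilon\xi\cdot z}U(y+z)-U(y)\big),
$$

$$
A_{\varepsilon,\xi}U(y)=-\frac1\varepsilon\int\rho(z)\,\mu(y,y+z)\,DU(y,z)\,n\,dz .
$$

Direct substitution in (1) gives

$$
A_\varepsilon\big[e^{\mathrm i\xi\cdot x}U(x/\varepsilon)\big]=e^{\mathrm i\xi\cdot x}(A_{\varepsilon,\xi}U)(x/\varepsilon). \tag{4}
$$

The flip $(y,z)\mapsto(y+z,-z)$ preserves $\sigma$. It multiplies $DU$ by $e^{-\mathrm i\varepsilon\xi\cdot z}$, and it turns $e^{\mathrm i\varepsilon\xi\cdot z}\,n\cdot V(y+z)$ into $-e^{-\mathrm i\varepsilon\xi\cdot z}\,n\cdot V(y)$. So the two terms of $DV$ contribute equally to $\langle DU,DV\rangle_K$, and

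$$
\langle DU,DV\rangle_K=-\frac2\varepsilon\int DU\;\overline{n\cdot V(y)}\,d\sigma=\langle A_{\varepsilon,\xi}U,V\rangle_H . \tag{5}
$$

Thus $A_{\varepsilon,\xi}=D^*D$. For fixed $\varepsilon$, this operator is uniformly bounded and norm-continuous in $\xi$, because $\rho\in L^1$.

Now let $Q_\varepsilon=[-\pi/\varepsilon,\pi/\varepsilon]^d$. For $U\in L^2(Q_\varepsilon;H)$, form the superposition

$$
J_\varepsilon U(x)=(2\pi)^{-d/2}\int_{Q_\varepsilon}e^{\mathrm i\xi\cdot x}\,U(\xi,x/\varepsilon)\,d\xi .
$$

For $y\in[0,1)^d$, the values $\varepsilon^{d/2}J_\varepsilon U(\varepsilon(y+p))$, $p\in\mathbb Z^d$, are the coefficients of $U(\cdot,y)$ in the orthonormal basis $(\varepsilon/2\pi)^{d/2}e^{-\mathrm i\varepsilon\xi\cdot(y+p)}$ of $L^2(Q_\varepsilon)$. Integrating in $y$ shows that $J_\varepsilon$ is unitary onto $L^2(\mathbb R^d;\mathbb C^d)$.

The function $\rho(z)U(\xi,y+z)$ is integrable over $Q_\varepsilon\times Y\times\mathbb R^d$. So Fubini's theorem and (4) give

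$$
A_\varepsilon J_\varepsilon U=J_\varepsilon\big[\xi\mapsto A_{\varepsilon,\xi}U(\xi,\cdot)\big]. \tag{6}
$$

In particular, $A_\varepsilon$ is bounded, self-adjoint and nonnegative.

For every $\varepsilon\ge0$, the operator $m\nu_\varepsilon+A_\varepsilon$ is therefore self-adjoint on the domain of $A_\varepsilon$ and bounded below by $m/\alpha_2$. Hence it is invertible, with

$$
\|(m\nu_\varepsilon+A_\varepsilon)^{-1}\|_{L^2\to L^2}\le\alpha_2/m . \tag{7}
$$

Since $m-L^\varepsilon=\nu_\varepsilon^{-1}(m\nu_\varepsilon+A_\varepsilon)$, this proves **(a)**.

### Step 3. The limit at one frequency

This is the main step.

**Lemma 2.** *For each fixed $\xi$, as $\varepsilon\to0$,*

$$
(1+A_{\varepsilon,\xi})^{-1}\to(1+\Gamma(\xi))^{-1}P\quad\text{in operator norm on }H .
$$

*Proof.* Write elements of $H$ as $a+w$, with $a\in\mathbb C^d$ and $w\in W$. Define

$$
S_\varepsilon(a+w)=a+\varepsilon w,\qquad T_\varepsilon=D_{\varepsilon,\xi}S_\varepsilon .
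$$

The operator $S_\varepsilon$ is self-adjoint and invertible, and $S_\varepsilon\to P$ in norm. Explicitly,

$$
T_\varepsilon(a+w)=\frac{e^{\mathrm i\varepsilon\xi\cdot z}-1}{\varepsilon}\,n\cdot a+n\cdot\big(e^{\mathrm i\varepsilon\xi\cdot z}w(y+z)-w(y)\big).
$$

Set $T_0(a+w)=\mathrm i\tau_{a\otimes\xi}+Ew$. By the Cauchy–Schwarz inequality,

$$
\|T_\varepsilon-T_0\|^2\le\frac{\alpha_2}2\int\rho(z)\left(\Big|\frac{e^{\mathrm i\varepsilon\xi\cdot z}-1}{\varepsilon}-\mathrm i\xi\cdot z\Big|^2+\big|e^{\mathrm i\varepsilon\xi\cdot z}-1\big|^2\right)dz .
$$

The integrand tends to zero pointwise and is at most $4\rho(z)(|\xi|^2|z|^2+1)$. Thus $T_\varepsilon\to T_0$ in norm, and so, also in norm,

$$
B_\varepsilon:=S_\varepsilon(1+A_{\varepsilon,\xi})S_\varepsilon=S_\varepsilon^2+T_\varepsilon^*T_\varepsilon\ \longrightarrow\ B_0:=P+T_0^*T_0 .
$$

By Lemma 1, $\langle B_0(a+w),a+w\rangle\ge|a|^2+\kappa\|w\|^2$, so $B_0$ is invertible. Continuity of inversion gives

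$$
(1+A_{\varepsilon,\xi})^{-1}=S_\varepsilon B_\varepsilon^{-1}S_\varepsilon\ \longrightarrow\ PB_0^{-1}P .
$$

To identify this limit, take $b\in\mathbb C^d$, and put $a+w=B_0^{-1}b$ and $F=T_0(a+w)$. Then

$$
\langle a,a'\rangle+\langle F,\ \mathrm i\tau_{a'\otimes\xi}+Ew'\rangle_K=\langle b,a'\rangle\qquad\text{for all }a'\in\mathbb C^d,\ w'\in W .
$$

Taking $a'=0$ gives $F\perp EW$, so $F=\Pi F=\mathrm i\,\Pi\tau_{a\otimes\xi}$. Taking $w'=0$ and using (3) then gives $(1+\Gamma(\xi))a=b$. ∎

### Step 4. Superposition and the weight

For $\varepsilon\ge0$, let $R_\varepsilon=(1+A_\varepsilon)^{-1}$. These operators are contractions on $L^2$.

**Lemma 3.** *Let $g(x,y)$ be a bounded scalar function, continuous in $x\in\mathbb R^d$ and measurable in $y\in Y$. Then, for every $h\in L^2(\mathbb R^d;\mathbb C^d)$,*

$$
R_\varepsilon(g_\varepsilon h)\to R_0(g_0h)\quad\text{in }L^2 .
$$

*Proof.* The maps $h\mapsto R_\varepsilon(g_\varepsilon h)$ are uniformly bounded. So for any given $g$ it suffices to treat a dense set of $h$.

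*Suppose first that $g=g(y)$.* Take $h$ whose unitary Fourier transform $\hat h$ has compact support. Once $Q_\varepsilon$ contains this support,

$$
g_\varepsilon h=J_\varepsilon[g\hat h],\qquad R_0(g_0h)=J_\varepsilon\big[(1+\Gamma)^{-1}P(g\hat h)\big].
$$

By (6) and the unitarity of $J_\varepsilon$,

$$
\|R_\varepsilon(g_\varepsilon h)-R_0(g_0h)\|_{L^2}^2=\int_{\mathbb R^d}\Big\|\big[(1+A_{\varepsilon,\xi})^{-1}-(1+\Gamma(\xi))^{-1}P\big]\big(g\,\hat h(\xi)\big)\Big\|_H^2\,d\xi .
$$

The integrand tends to zero by Lemma 2 and is at most $4\|g\|_\infty^2|\hat h(\xi)|^2$. Dominated convergence settles this case.

*For general $g$, we freeze the slow variable.* Take $h$ bounded and supported in $\Omega=[-r,r]^d$. Partition $\Omega$ into finitely many cubes $\Omega_j$ of diameter at most $\delta$, choose $x_j\in\Omega_j$, and set

$$
g^\delta(x,y)=\sum_j\mathbf 1_{\Omega_j}(x)\,g(x_j,y).
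$$

The first case, applied to $g(x_j,\cdot)$ and $\mathbf 1_{\Omega_j}h$, gives $R_\varepsilon(g^\delta_\varepsilon h)\to R_0(g^\delta_0h)$. For $x\in\Omega$,

$$
|g-g^\delta|(x,y)\le\omega_\delta(y):=\sup\{|g(x',y)-g(x'',y)|:\ x',x''\in\Omega,\ |x'-x''|\le\delta\}.
$$

By continuity in $x$, the supremum can be taken over a fixed countable set, so $\omega_\delta$ is measurable. It is at most $2\|g\|_\infty$ and tends to zero pointwise as $\delta\to0$. Hence $\|\omega_\delta\|_{L^2(Y)}\to0$.

For $0<\varepsilon\le1$, the period cells of side $\varepsilon$ that meet $\Omega$ have total volume at most $(2r+2)^d$. Therefore

$$
\|(g_\varepsilon-g^\delta_\varepsilon)h\|_{L^2}\le(2r+2)^{d/2}\,\|h\|_\infty\,\|\omega_\delta\|_{L^2(Y)} .
$$

The same bound holds for $\varepsilon=0$, because $|g_0-g_0^\delta|\le\int_Y\omega_\delta$ on $\Omega$. Let $\varepsilon\to0$ and then $\delta\to0$. ∎

**Proof of (b).** For $\varepsilon\ge0$, let $u^\varepsilon=(m-L^\varepsilon)^{-1}f$, so that $(m\nu_\varepsilon+A_\varepsilon)u^\varepsilon=\nu_\varepsilon f$. Put $h=f-mu^0$. Then $A_0u^0=\nu_0h$. Lemma 3, with $g=1$ and with $g=\nu$, gives

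$$
v^\varepsilon:=R_\varepsilon(u^0+\nu_\varepsilon h)\ \longrightarrow\ R_0(u^0+\nu_0h)=u^0 .
$$

By definition, $A_\varepsilon v^\varepsilon=u^0-v^\varepsilon+\nu_\varepsilon(f-mu^0)$. Subtracting the equation for $u^\varepsilon$ yields

$$
(m\nu_\varepsilon+A_\varepsilon)(v^\varepsilon-u^\varepsilon)=(m\nu_\varepsilon-1)(v^\varepsilon-u^0).
$$

The right side tends to zero in $L^2$. By (7), so does $v^\varepsilon-u^\varepsilon$. Hence $u^\varepsilon\to u^0$.

**Proof of (c).** The equivalence holds because $\mathfrak C=C/\nu_0$, with $C\ne0$ and $\nu_0>0$. Under (S), every $x$-derivative of $\nu=1/\lambda$ is bounded on $\Omega\times Y$ for compact $\Omega$, since $\lambda\ge\alpha_1$. So $\nu_0=\int_Y\nu(\cdot,y)\,dy$ can be differentiated under the integral any number of times. This completes the proof of the theorem. ∎

## 4. Two remarks on the original statement

Neither remark is used in the proof.

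**The tensor is the one found in [1].** Write $\Pi\tau_{ij}=\tau_{ij}+Ea^{ij}$, where $a^{ij}\in W$ is unique by Lemma 1. The function $\tau_{ij}+Ea^{ij}$ is invariant under the flip of Step 2. By the computation in (5), its orthogonality to $EW=EH$ is equivalent to

$$
\int\rho(z)\,\mu(y,y+z)\,\big(\tau_{ij}+Ea^{ij}\big)(y,z)\,n\,dz=0\quad\text{for a.e. }y .
$$

This is the first cell problem of [1]. Formula (2) is then the symmetric formula for the constant tensor $\widetilde{\mathcal C}$ in [1, §4.2].

**Smoothness for each $y$ separately does not make $\mathfrak C$ smooth.** Let $t(y)=\tan(\pi y_1)$, with $t=0$ at the poles, and define

$$
\lambda(x,y)=\frac1{2+\cos(x_1t(y))}.
$$

This function is periodic and measurable in $y$, takes values in $[\frac13,1]$, and is $C^\infty$ in $x$ for every $y$. So it satisfies hypothesis (A3) of [1] read literally. However,

$$
\nu_0(x)=2+\frac1\pi\int_{\mathbb R}\frac{\cos(x_1t)}{1+t^2}\,dt=2+e^{-|x_1|}.
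$$

Take $u\in C_c^\infty$ equal to $\frac12x_1^2e_1$ near the origin. There,

$$
(L^0u)_1=\frac{C_{1111}}{2+e^{-|x_1|}},\qquad C_{1111}>0,
$$

which is not differentiable at $x_1=0$. By (b), the limit of the resolvents determines $L^0$. Hence no tensor with smooth entries represents the limit in this example, and the qualification in (c) cannot be removed.
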